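\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Diseconomies of Scale with Matrix-Valued Loads\\ via Noncommutative Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimization problems in which the load of a resource is a positive semidefinite matrix $L$ and its cost is $\tr L^q$. For scalar loads, Makarychev and Sviridenko obtained the approximation ratio $A_q$, the $q$-th moment of a Poisson random variable with mean 1. Their method does not carry over to matrices, since their relaxation is solved by a dynamic program over all possible loads, and their analysis uses a convex order inequality that is false for traces. We show that the ratio survives nevertheless. For every integer $q$, we give a polynomial time $(1+\varepsilon)A_q$-approximation algorithm for matrices of any dimension. No ratio below $A_q$ is possible unless $\mathrm{P}=\mathrm{NP}$.

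We also prove a sharp decoupling inequality for random matrices. If $Y_1,\dots,Y_n$ are arbitrarily dependent positive semidefinite matrices, and $X_1,\dots,X_n$ are independent with the same marginals, then
$$\Exp\tr\Big(\sum_{i=1}^n X_i\Big)^q\le A_q\,\Exp\tr\Big(\sum_{i=1}^n Y_i\Big)^q$$
for every positive integer $q$ and every $q\in[1,2]$. For the other exponents $q>2$, the inequality holds up to a factor of $1+1/\lfloor q\rfloor$. Some loss is unavoidable: it fails as stated for $q=5/2$.
\end{abstract}

\section{Introduction}
A resource has a diseconomy of scale if its cost is superlinear in its load. The usual model takes the load to be a number $x$ and the cost to be $x^q$. In this model, two users of a resource interfere to an extent determined by their sizes alone. A richer model gives every user a positive semidefinite (PSD) matrix, such as the covariance of its traffic or of its signal. The matrices add up to a load $L$, which costs $\tr L^q$. Users with orthogonal ranges do not interfere, users with the same one-dimensional range behave as in the scalar model, and all angles in between may occur. Diagonal matrices describe vector loads.

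Our running example is energy efficient routing, introduced for scalar loads by Andrews, Fern\'andez Anta, Zhang, and Zhao~\cite{AAZZ}. Each demand $i$ must be sent along a single path from $s_i$ to $t_i$. If this path contains an edge $e$, the demand adds a PSD matrix $D_{ie}$ to the load $L_e$. The objective is to minimize $\sum_e c_e\tr L_e^q$. For scalars, Makarychev and Sviridenko~\cite{MS} gave a $(1+\varepsilon)A_q$-approximation algorithm, where
$$A_q=\Exp[P^q],$$
and $P$ always denotes a Poisson random variable with mean 1. If $q$ is an integer, $A_q$ is the Bell number, which counts the partitions of a $q$-element set. Paccagnan and Gairing~\cite{PG} later proved that this ratio is the best possible when each demand chooses from a list of sets of resources.

The algorithm of~\cite{MS} has two ingredients, and both are one-dimensional. The first is a configuration LP, which is solved by dynamic programming over the possible loads. For matrices, the number of states is exponential in the dimension. The second is a decoupling inequality. Its proof uses that the marginal cost of a demand increases with the load. This is false for $\tr L^q$ when $q>2$, because $t^{q-1}$ is not operator monotone.

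In this paper we replace both ingredients, and obtain the ratio $(1+\varepsilon)A_q$ for matrix loads and every integer $q$. We begin with the decoupling inequality. Let $K_q$ be the least constant such that
\begin{equation}\label{eq:dec}
\Exp\tr\Big(\sum_{i=1}^n X_i\Big)^q\le K_q\,\Exp\tr\Big(\sum_{i=1}^n Y_i\Big)^q
\end{equation}
for all $n$ and $d$, all jointly distributed $d\times d$ PSD matrices $Y_1,\dots,Y_n$, and all independent $X_1,\dots,X_n$ with $X_i$ distributed as $Y_i$.

\begin{theorem}\label{thm:dec}
I. If $q$ is a positive integer or $q\in[1,2]$, then $K_q=A_q$.

II. If $q\ge2$ and $k=\lfloor q\rfloor$, then $A_q\le K_q\le A_k^{\,k+1-q}A_{k+1}^{\,q-k}\le(1+1/k)A_q$.

III. We have $K_{5/2}>A_{5/2}$.
\end{theorem}

For $d=1$, inequality~(\ref{eq:dec}) is due to de la Pe\~na~\cite{Pena}. The constant $A_q$ was obtained by de la Pe\~na, Ibragimov, and Sharakhmetov~\cite{PIS} for $q\ge 2$, and by Makarychev and Sviridenko~\cite{MS} for all $q\geq 1$. The latter showed that $\sum_iX_i$ is below $P\sum_iY_i$ in the convex order. Part~III says that the trace version of that statement is false.

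For matrices, the closest earlier results are the noncommutative Rosenthal inequalities of Junge and Xu~\cite{JX}, Junge and Zeng~\cite{JZ}, and Mackey et al.~\cite{MJCFT}. Together with Lemma~\ref{lem:valid} below, they give $K_q\le(O(q))^q$, whereas $A_q=((1+o(1))\,q/(e\ln q))^q$. Part~I is a Poisson counterpart of Buchholz's theorem~\cite{Buchholz} that the noncommutative Khintchine inequality holds with the Gaussian constant at even exponents.

We point out what we do not prove. We do not determine $K_q$ exactly for non-integer $q>2$. Our algorithm needs integer exponents and independent rounding, so it does not cover the negatively associated rounding allowed in~\cite{MS}. Finally, our results enlarge the class of problems with a tight approximation ratio, but they do not improve the ratio for any scalar problem, such as load balancing on unrelated machines.

\subsection{General Framework}
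We are given a rational polytope $\calP\subseteq[0,1]^n$ with a polynomial time separation oracle, and $m$ resources. Resource $j$ has a weight $c_j\geq 0$, an integer exponent $q_j\in[1,q]$, and PSD matrices $D_{1j},\dots,D_{nj}$ of a common size. We treat $q$ as a constant. The sizes of the matrices are part of the input, and all data are rational. The problem is
\begin{equation}\label{eq:IP}
\min\ \sum_{j\in[m]}c_j\tr\Big(\sum_{i\in[n]}y_iD_{ij}\Big)^{q_j}
\quad\text{subject to}\quad y\in\calP\cap\{0,1\}^n .
\end{equation}
We assume that it is feasible and denote its value by $IP$.

If we simply drop integrality, the gap is unbounded even for scalars~\cite{AAZZ}: a fractional solution can spread one demand thinly over many resources. To prevent this, we also charge for the power sums of the demands. Let
$$G_j(y)=\max_{1\le k\le q_j}\ \tr\Big(\sum_{i\in[n]}y_iD_{ij}^{\,k}\Big)^{q_j/k},
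\qquad G(y)=\sum_{j\in[m]}c_jG_j(y),$$
where $k$ ranges over integers. Our relaxation is to minimize $G(y)$ over $y\in\calP$. It has no configuration variables and needs no discretization of the demands.

\begin{theorem}\label{thm:efficient}
For every $\varepsilon>0$, one can find in polynomial time a point $y\in\calP$ with $G(y)\le(1+\varepsilon)IP$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $y\in\calP$, and let $R$ be a random point of $\calP\cap\{0,1\}^n$ such that
\begin{enumerate}
\item $\Pr(R_i=1)\le y_i$ for every $i$;
\item for every $j$, the variables $R_i$ with $D_{ij}\ne0$ are independent.
\end{enumerate}
Then, for every $j$,
$$\Exp\tr\Big(\sum_{i\in[n]}R_iD_{ij}\Big)^{q_j}\le A_{q_j}G_j(y).$$
In particular, if $y$ is the point found in Theorem~\ref{thm:efficient}, the expected cost of $R$ is at most $(1+\varepsilon)A_q\,IP$.
\end{theorem}

Section~\ref{sec:app} gives applications and explains why the ratio is optimal. We prove Theorem~\ref{thm:efficient} in Section~\ref{sec:efficient} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The latter proof uses that each summand is a fixed matrix times a Bernoulli variable. Theorem~\ref{thm:dec} allows arbitrary random summands, and we prove it by a different argument in Section~\ref{sec:dec}. Section~\ref{sec:gen} contains further consequences.

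We write $\|L\|_p=(\tr|L|^p)^{1/p}$ for the Schatten norm and $\|L\|$ for the operator norm. We use two standard facts throughout (see~\cite{Bhatia}). Schatten norms satisfy H\"older's inequality, and for $p\ge1$ the function $L\mapsto\tr L^p$ is convex and nondecreasing on the PSD cone.

\section{Applications}\label{sec:app}

\subsection{Energy Efficient Routing}
Let $y_{ie}$ be the flow of demand $i$ on arc $e$, and let $\calP$ be the product over $i$ of the unit $s_i$--$t_i$ flow polytopes. Every arc is a resource, and the variable $y_{ie}$ contributes $D_{ie}$ to it. We find $y$ using Theorem~\ref{thm:efficient}, decompose each flow into paths, and discard the cycles. Every demand then picks one of its paths independently, with probability equal to the weight of the path. Demand $i$ uses $e$ with probability at most $y_{ie}$, and the variables of a fixed arc belong to different demands. Thus both conditions of Theorem~\ref{thm:main} hold. For an undirected graph, we use as $y_{ie}$ the total flow of demand $i$ in the two directions of $e$.

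The algorithm can be made deterministic. The cost is a polynomial of degree at most $q$ in the indicators $R_{ie}$. Hence we can compute its expectation exactly after fixing the paths of any set of demands, and apply the method of conditional expectations.

\begin{corollary}
For every integer $q\geq 1$ and $\varepsilon>0$, energy efficient routing with PSD demands has a deterministic polynomial time $(1+\varepsilon)A_q$-approximation algorithm.
\end{corollary}

\subsection{Load Balancing on Unrelated Machines}
Here job $i$ adds a PSD matrix $D_{ij}$ to machine $j$ if it is assigned there, and we minimize $(\sum_j\tr L_j^q)^{1/q}$. We take $\calP=\{y\geq 0:\sum_jy_{ij}=1\text{ for all }i\}$ and assign the jobs independently according to $y$. Theorems~\ref{thm:efficient} and~\ref{thm:main} give the ratio $((1+\varepsilon)A_q)^{1/q}$ for every integer $q$, whatever the dimension.

\subsection{Congestion Games and Optimality of the Ratio}
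Suppose that every player has an explicit list of sets of resources and must choose one of them. Let $y_{ij}$ indicate that player $i$ uses resource $j$, and let $\calP$ be the product of the convex hulls of the lists. We write each player's part of $y$ as a convex combination of listed sets and sample independently. This gives the ratio $(1+\varepsilon)A_q$ for arbitrary PSD weights $D_{ij}$.

The case where all $D_{ij}$ equal the scalar 1 is the problem of minimizing the social cost of a congestion game whose latencies are polynomials of degree at most $q-1$ with nonnegative coefficients. For every integer $q\ge2$, it is NP-hard to approximate this problem within any constant factor smaller than $A_q$~\cite{PG}. Thus $A_q$ is the approximation threshold of our framework.

\section{Proof of Theorem~\ref{thm:efficient}}\label{sec:efficient}
We first check that $G$ is a relaxation. The following lemma is a case of an inequality of Bhatia and Kittaneh~\cite{BK}. We include a short proof.

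\begin{lemma}\label{lem:valid}
Let $D_1,\dots,D_s$ be PSD matrices with sum $T$, and let $1\le k\le q$ be integers. Then
$\tr(\sum_iD_i^k)^{q/k}\le\tr T^q$.
\end{lemma}
\begin{proof}
Let $V$ be the block column with entries $D_i^{1/2}$, and let $\Delta$ be the block diagonal matrix with entries $D_i$. Then $V^*V=T$ and $\sum_iD_i^k=V^*\Delta^{k-1}V$. The matrix $\Delta$ is the block diagonal part of $VV^*$. It is therefore an average of unitary conjugates of $VV^*$, and $\|\Delta\|_q\le\|VV^*\|_q=\|T\|_q$. By H\"older's inequality,
$$\Big\|\sum_iD_i^k\Big\|_{q/k}\le\|V\|_{2q}^2\,\|\Delta\|_q^{k-1}\le\|T\|_q^k.$$
Raise both sides to the power $q/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
If $y$ is integral, Lemma~\ref{lem:valid} shows that the maximum in $G_j(y)$ is attained at $k=1$. So $G(y)$ equals the cost of $y$ in~(\ref{eq:IP}), and $\min_{\calP}G\le IP$. Since $q_j/k\ge1$, each $G_j$ is a maximum of convex functions. We can evaluate it to any precision by computing eigenvalues. Hence the ellipsoid method minimizes $G$ over $\calP$ within an additive error $\delta$ in time polynomial in the input size and $\log(1/\delta)$; see~\cite{GLS}.

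To choose $\delta$, first minimize the linear function $\sum_{ij}c_jy_i\tr D_{ij}$ over $\calP$. If the minimum is zero, the minimizer has $G(y)=0$ and we return it. Otherwise $IP$ is a positive rational number of polynomial bit length, so $IP\ge2^{-b}$ for a known polynomially bounded $b$. We take $\delta=\varepsilon2^{-b}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix a resource $j$ and drop it from the notation. Thus we have PSD matrices $D_i$, weights $y_i\ge0$, and an integer $q$. Put
$$V_k=\sum_iy_iD_i^k,\qquad \tau=\max_{1\le k\le q}\tr V_k^{q/k}.$$
We will bound the expected cost by a sum with one term for each partition of $[q]$, and then show that each term is at most $\tau$. For commuting matrices, each term is the trace of a product of the $V_k$, so H\"older's inequality suffices. In general, blocks that interleave cannot be separated. We remove the interleaving by repeated reflections. This idea goes back to the chessboard estimates of statistical mechanics~\cite{FILS}, and Buchholz~\cite{Buchholz} used it for pair partitions. Trace sums indexed by general partitions were also studied by Pisier~\cite{Pisier}.

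To handle odd $q$, we split every factor $D_i$ into two factors $B_i=D_i^{1/2}$. Arrange the positions $1,\dots,2q$ on a cycle. An \emph{arc} is a nonempty set of cyclically consecutive positions. A partition of the cycle is \emph{even} if all of its blocks have even size. For an even partition $\pi$, let
$$W(\pi)=\sum_{\phi:\pi\to[n]}\ \prod_{b\in\pi}y_{\phi(b)}\cdot\tr\big(B_{\phi(1)}B_{\phi(2)}\cdots B_{\phi(2q)}\big),$$
where $\phi(t)$ is the label of the block containing position $t$. Different blocks may have the same label.

\begin{lemma}\label{lem:words}
For every even partition $\pi$, we have $|W(\pi)|\le\tau$.
\end{lemma}
\begin{proof}
Let $I$ be an arc of length $q$, and let $I'$ be the complementary arc. Call a block of $\pi$ \emph{shared} if it meets both $I$ and $I'$. We define a partition $\pi_I$ of the cycle formed by $I$ followed by its mirror image. Every block contained in $I$ is kept, and its mirror image is a separate block. For every shared block $b$, the set $b\cap I$ and its mirror image together form one block. The partition $\pi_I$ is even.

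Fix a labeling $\psi$ of the shared blocks, and let $y_\psi$ be the product of their weights. Let $L_\psi$ be the product of the matrices along $I$, summed with weights over the labels of the blocks contained in $I$. Define $L'_\psi$ in the same way for $I'$. Then $W(\pi)=\sum_\psi y_\psi\tr(L_\psi L'_\psi)$. The matrices $B_i$ are Hermitian, so taking the adjoint reverses a product. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:reflect}
|W(\pi)|^2\le\Big(\sum_\psi y_\psi\tr (L_\psi L_\psi^*)\Big)\Big(\sum_\psi y_\psi\tr (L'_\psi L_\psi^{\prime*})\Big)=W(\pi_I)\,W(\pi_{I'}).
\end{equation}
Call an even partition \emph{extremal} if it maximizes $|W|$. We may assume that the maximum is positive. By~(\ref{eq:reflect}), if $\pi$ is extremal, so is $\pi_I$ for every $I$. We find in two steps an extremal partition all of whose blocks are arcs.

\medskip\noindent I. \emph{Some extremal partition has a block that is an arc.}
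Choose an extremal $\pi$, a block $b\in\pi$, and an arc $J\subseteq b$ so that $|J|$ is as large as possible. Suppose that $b$ contains a position $t\notin J$. If $|J|\ge q$, take $I\subseteq J$. Then $b$ is shared, so $\pi_I$ consists of a single block. This contradicts the choice of $J$.

If $|J|<q$, consider the arc of length $q$ that begins with $J$ and the one that ends with $J$. Their intersection is $J$, so one of them avoids $t$. Call it $I$. Again $b$ is shared. In $\pi_I$, the arc $J$ and its mirror image form an arc of length $2|J|$ inside one block, which is also a contradiction. Hence $b=J$.

\medskip\noindent II. \emph{Some extremal partition consists of arcs.}
Call an arc \emph{tiled} if it is a union of blocks, each of which is an arc. Choose an extremal $\pi$ and a tiled arc $J$ with $|J|$ as large as possible. Such a pair exists by step~I. If $|J|\le q$, let $I$ end with $J$. Then $J$ and its mirror image form a longer tiled arc of $\pi_I$, a contradiction.

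If $q<|J|<2q$, let $I$ consist of the first $q$ positions of $J$. Then $I$ is a sequence of complete blocks, possibly followed by the beginning of one shared block. This last piece and its mirror image form an arc. So the whole cycle is tiled in $\pi_I$, again a contradiction. Hence $|J|=2q$.

\medskip
Let the blocks of this extremal partition have sizes $2k_1,\dots,2k_r$ in cyclic order. Then $k_1+\dots+k_r=q$, and H\"older's inequality gives
$$|W(\pi)|=|\tr(V_{k_1}\cdots V_{k_r})|\le\prod_{s=1}^r\|V_{k_s}\|_{q/k_s}\le\prod_{s=1}^r\tau^{k_s/q}=\tau.$$
Since $\pi$ is extremal, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard the indices with $D_i=0$, so that the remaining $R_i$ are independent. As in~\cite{MS}, we replace them by independent Poisson variables $N_i$ with means $y_i$.

For a fixed PSD matrix $C$, the function $g(t)=\tr(C+tD_i)^q$ is convex and nondecreasing on $[0,\infty)$. Thus $g(t)\ge g(0)+t(g(1)-g(0))$ at every nonnegative integer $t$, and
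$$\Exp g(R_i)\le g(0)+y_i(g(1)-g(0))\le\Exp g(N_i).$$
Applying this to one index at a time, conditionally on the others, we get
$$\Exp\tr\Big(\sum_iR_iD_i\Big)^q\le\Exp\tr\Big(\sum_iN_iD_i\Big)^q.$$

All cumulants of $N_i$ equal $y_i$, and mixed cumulants vanish by independence. Therefore $\Exp[N_{i_1}\cdots N_{i_q}]$ is a sum over the partitions $\sigma$ of $[q]$ such that $t\mapsto i_t$ is constant on each block. The term of $\sigma$ is the product of one weight $y_i$ for each block. Let $\hat\sigma$ be the even partition obtained from $\sigma$ by doubling every position. Then
\begin{equation}\label{eq:expand}
\Exp\tr\Big(\sum_iN_iD_i\Big)^q=\sum_\sigma W(\hat\sigma).
\end{equation}
The sum has $A_q$ terms, and each has absolute value at most $\tau=G_j(y)$ by Lemma~\ref{lem:words}.
\end{proof}

\section{Decoupling Inequality}\label{sec:dec}
In this section we prove Theorem~\ref{thm:dec}. Let $\Omega$ be the probability space carrying the $Y_i$, and put $T=\sum_iY_i$. We may assume that $\Exp\tr T^q<\infty$, and that $X_i=Y_i(\omega_i)$ for independent samples $\omega_1,\dots,\omega_n$ from $\Omega$. For a random matrix $a$, write $\|a\|_{L_p}=(\Exp\tr|a|^p)^{1/p}$, and let $\|a\|_{L_\infty}$ be the supremum of $\|a\|$.

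We may also assume that $\Omega$ is finite. Indeed, the conditional expectations of $Y_i$ on a suitable increasing sequence of finite $\sigma$-fields are PSD and converge to $Y_i$ in $L_q$.

\subsection{Integer Exponents}
Let $M_i=T^{-1/2}Y_iT^{-1/2}$, where the inverse is taken on the range of $T$. At every point of $\Omega$,
\begin{equation}\label{eq:povm}
M_i\succeq0,\qquad\sum_iM_i\preceq I,\qquad Y_i=T^{1/2}M_iT^{1/2}.
\end{equation}
For complex matrix-valued functions $a$ and $b$ on $\Omega$, define
$$Z(a,b)=\sum_{i=1}^na(\omega_i)M_i(\omega_i)b(\omega_i).$$
Then $\sum_iX_i=Z(T^{1/2},T^{1/2})$. The map $Z$ is bilinear, so we can use interpolation to move all of the weight $T$ into one factor of the product $Z^k$. Brailovskaya and van Handel~\cite{BvH} use interpolation in a similar way to prove trace inequalities. The remaining factors are handled by the next lemma, which is the source of the Poisson constant.

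\begin{lemma}\label{lem:operator}
Let $Z_s=Z(a_s,b_s)$ for $s=1,\dots,\ell$, where $\|a_s\|_{L_\infty},\|b_s\|_{L_\infty}\le1$. Then, for every $i$ and every value of $\omega_i$,
$$\big\|\Exp[Z_1\cdots Z_\ell\mid\omega_i]\big\|\le\Exp(P+1)^\ell=A_{\ell+1}.$$
\end{lemma}
\begin{proof}
Fix $\omega_i$. Let $\calH$ be the Hilbert space of $\mathbb{C}^d$-valued functions of $(\omega_j)_{j\ne i}$, with inner product $\Exp\langle u,v\rangle$. In this proof, $j$ ranges over $[n]\setminus\{i\}$. Let $E_j$ be the operator that averages over $\omega_j$, and let $Q_j=I-E_j$. These are commuting orthogonal projections. For $S\subseteq[n]\setminus\{i\}$, let $\calH_S$ be the range of $\prod_{j\in S}Q_j\prod_{j\notin S}E_j$. These spaces form the Hoeffding decomposition of $\calH$. Let $\Pi_r$ be the projection onto $\bigoplus_{|S|=r}\calH_S$.

Consider one of the factors $Z=Z(a,b)$ as a multiplication operator on $\calH$. We have $Z=C+\sum_jU_j$, where $U_j=(aM_jb)(\omega_j)$ and $C=(aM_ib)(\omega_i)$ is a constant matrix. By~(\ref{eq:povm}), $\|C\|\le1$ and $\|U_j\|\le1$. Since all $\omega_j$ have the same distribution, (\ref{eq:povm}) also gives, for every $S$,
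\begin{equation}\label{eq:small}
\Big\|\sum_{j\notin S}\Exp U_j\Big\|=\Big\|\Exp\Big[a\Big(\sum_{j\notin S}M_j\Big)b\Big]\Big\|\le1,
\qquad
\sum_{j\notin S}\Exp[U_j^*U_j]\preceq\Exp\Big[b^*\Big(\sum_{j\notin S}M_j\Big)b\Big]\preceq I.
\end{equation}
The operator $U_j$ commutes with $E_l$ for $l\ne j$. So it maps $\calH_S$ into $\calH_{S\cup\{j\}}\oplus\calH_{S\setminus\{j\}}$. Hence $\Pi_{r'}Z\Pi_r=0$ when $|r-r'|>1$. We bound the other blocks.

The operator $\Pi_rZ\Pi_r$ preserves each $\calH_S$ with $|S|=r$, and acts there as
$$C+\sum_{j\notin S}\Exp U_j+\sum_{j\in S}Q_jU_jQ_j.$$
By~(\ref{eq:small}), we get $\|\Pi_rZ\Pi_r\|\le r+2$.

Next let $u=\sum_{|S|=r}u_S$ with $u_S\in\calH_S$. For $|S'|=r+1$, the component of $Zu$ in $\calH_{S'}$ is $\sum_{j\in S'}Q_jU_ju_{S'\setminus\{j\}}$. The function $u_S$ does not depend on $\omega_j$ for $j\notin S$. Thus the Cauchy--Schwarz inequality and~(\ref{eq:small}) give
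\begin{align*}
\|\Pi_{r+1}Zu\|^2&\le(r+1)\sum_{|S|=r}\sum_{j\notin S}\|U_ju_S\|^2\\
&=(r+1)\sum_{|S|=r}\Big\langle u_S,\sum_{j\notin S}\Exp[U_j^*U_j]\,u_S\Big\rangle\le(r+1)\|u\|^2.
\end{align*}
So $\|\Pi_{r+1}Z\Pi_r\|\le\sqrt{r+1}$. The same bound for $Z^*=Z(b^*,a^*)$ gives $\|\Pi_rZ\Pi_{r+1}\|\le\sqrt{r+1}$.

We now compare $Z$ with multiplication by $P+1$. The orthonormal polynomials of $P$ are the Charlier polynomials $h_0=1,h_1,\dots$, and they satisfy
$$(t+1)h_r(t)=\sqrt{r+1}\,h_{r+1}(t)+(r+2)h_r(t)+\sqrt r\,h_{r-1}(t).$$
Let $J$ be the matrix of multiplication by $t+1$ in this basis. We have shown that $\|\Pi_{r'}Z_s\Pi_r\|\le J_{r'r}$ for all $r$, $r'$, and $s$. The conditional expectation in the lemma is $\Pi_0Z_1\cdots Z_\ell\Pi_0$, acting on the constant functions. Inserting $\sum_r\Pi_r$ between consecutive factors, we obtain
$$\|\Pi_0Z_1\cdots Z_\ell\Pi_0\|\le(J^\ell)_{00}=\Exp(P+1)^\ell.$$
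Finally, $\Exp(P+1)^\ell=\Exp P^{\ell+1}$, because $\Exp[Pg(P)]=\Exp[g(P+1)]$ for every polynomial $g$.
\end{proof}

We use the multilinear Riesz--Thorin theorem in the following form (see~\cite[Section~4.4]{BL} and~\cite{PX}).

\begin{fact}\label{fact:RT}
Let $\Lambda$ be a complex multilinear map on matrix-valued functions on a finite probability space. The logarithm of its norm as a map $L_{p_1}\times\dots\times L_{p_s}\to L_p$ is a convex function of $(1/p_1,\dots,1/p_s,1/p)\in[0,1]^{s+1}$. The same holds for scalar-valued maps, with $p$ omitted.
\end{fact}

\begin{lemma}\label{lem:integer}
For every integer $k\ge1$, we have $\|Z(a,b)\|_{L_k}\le A_k^{1/k}\,\|a\|_{L_{2k}}\|b\|_{L_{2k}}$.
\end{lemma}
\begin{proof}
Consider the multilinear form
$$\Lambda(a_1,b_1,\dots,a_k,b_k)=\Exp\tr\big(Z(a_1,b_1)\cdots Z(a_k,b_k)\big).$$
Suppose first that $a_s$ and $b_s$ have $L_\infty$ norm at most 1 for all $s\ge2$. Expanding the first factor, we get
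$$\Lambda=\sum_i\Exp\tr\big((a_1M_ib_1)(\omega_i)\,F_i(\omega_i)\big),\qquad
F_i=\Exp[Z(a_2,b_2)\cdots Z(a_k,b_k)\mid\omega_i].$$
By Lemma~\ref{lem:operator}, $\|F_i\|\le A_k$. Using the Cauchy--Schwarz inequality and~(\ref{eq:povm}),
$$|\Lambda|\le A_k\Big(\sum_i\Exp\|a_1M_i^{1/2}\|_2^2\Big)^{1/2}\Big(\sum_i\Exp\|M_i^{1/2}b_1\|_2^2\Big)^{1/2}
\le A_k\|a_1\|_{L_2}\|b_1\|_{L_2}.$$
The trace is cyclic, so the same bound holds when any one pair $(a_s,b_s)$ is measured in $L_2$ and the others in $L_\infty$. The average of these $k$ vectors of reciprocal exponents has all of its coordinates equal to $1/(2k)$. By Fact~\ref{fact:RT},
$$|\Lambda|\le A_k\prod_{s=1}^k\|a_s\|_{L_{2k}}\|b_s\|_{L_{2k}}.$$
Since $Z(a,a^*)$ is PSD, taking $a_s=a$ and $b_s=a^*$ proves the lemma for $b=a^*$.

In general, $Z(a,b)=UV$, where $U$ is the block row with entries $(aM_i^{1/2})(\omega_i)$ and $V$ is the block column with entries $(M_i^{1/2}b)(\omega_i)$. We have $UU^*=Z(a,a^*)$ and $V^*V=Z(b^*,b)$. By H\"older's inequality,
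$$\|Z(a,b)\|_{L_k}\le\|Z(a,a^*)\|_{L_k}^{1/2}\,\|Z(b^*,b)\|_{L_k}^{1/2},$$
and the lemma follows.
\end{proof}

\subsection{Exponents between One and Two}
In this range, the marginal cost does increase with the load. We prove a statement for all functions with this property, following the outline of the scalar proof in~\cite{MS}. A function $F$ on a convex cone has \emph{increasing increments} if
$$F(u+v+w)-F(u+v)\ge F(u+w)-F(u)$$
for all $u,v,w$ in the cone. By telescoping, such a function satisfies
\begin{equation}\label{eq:super}
F\Big(u+\sum_sv_s\Big)-F(u)\ge\sum_s\big(F(u+v_s)-F(u)\big).
\end{equation}

\begin{lemma}\label{lem:cone}
Let $F$ be a convex function of polynomial growth with increasing increments on a finite-dimensional closed convex cone. Let $Y_1,\dots,Y_n$ take finitely many values in the cone, and let $T=\sum_iY_i$. If $X_1,\dots,X_n$ are independent with the same marginals, and $P$ is independent of $T$, then
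$\Exp F(\sum_iX_i)\le\Exp F(PT)$.
\end{lemma}
\begin{proof}
For a finitely supported measure $\nu$ on the cone, let $S_\nu=\sum_vN_vv$, where the $N_v$ are independent Poisson variables with means $\nu(v)$. If $\nu$ is a probability measure, $S_\nu$ is distributed as a sum of $P$ independent samples from $\nu$. Let $\mu_i$ be the law of $Y_i$. Taking expectations in~(\ref{eq:super}) and using $\Exp P=1$, we get $\Exp F(u+S_{\mu_i})\ge\Exp F(u+X_i)$ for every fixed $u$. Replacing the summands one at a time gives
$$\Exp F\Big(\sum_iX_i\Big)\le\Exp F(S_{\nu_0}),\qquad\text{where }\nu_0=\sum_i\mu_i.$$

Let $\nu_1$ be the law of $T$, and let $\nu_t=(1-t)\nu_0+t\nu_1$. The derivative of $\Exp F(S_\nu)$ with respect to $\nu(v)$ is $\Exp[F(S_\nu+v)-F(S_\nu)]$. Hence, with $S=S_{\nu_t}$ independent of the $Y_i$,
$$\frac{d}{dt}\Exp F(S_{\nu_t})=\Exp\Big[F(S+T)-F(S)-\sum_i\big(F(S+Y_i)-F(S)\big)\Big],$$
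which is nonnegative by~(\ref{eq:super}). Thus $\Exp F(S_{\nu_0})\le\Exp F(S_{\nu_1})$.

Finally, $S_{\nu_1}$ is a sum of $P$ independent copies $T_1,T_2,\dots$ of $T$. For every $r\ge1$, convexity gives $F(T_1+\dots+T_r)\le\frac1r\sum_sF(rT_s)$. Conditioning on $P$, we conclude that $\Exp F(S_{\nu_1})\le\Exp F(PT)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}
\begin{proof}
The bound $K_q\ge A_q$ holds already for scalars~\cite{MS}. Let one uniformly chosen $Y_i$ equal 1 and the others equal 0. Then $T=1$, while $\sum_iX_i$ converges in distribution to $P$ as $n\to\infty$.

\medskip\noindent I. For an integer $q$, apply Lemma~\ref{lem:integer} with $a=b=T^{1/2}$. For $q\in(1,2)$, let $F(u)=\tr u^q$ on the PSD cone. Then
$$F(u+w)-F(u)=q\int_0^1\tr\big(w(u+tw)^{q-1}\big)\,dt.$$
The right hand side is nondecreasing in $u$, since the power $q-1\in(0,1)$ is operator monotone~\cite{Bhatia}. So Lemma~\ref{lem:cone} applies, and $\Exp F(PT)=A_q\Exp\tr T^q$.

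\medskip\noindent II. Choose $\theta\in[0,1]$ with $1/q=(1-\theta)/k+\theta/(k+1)$. Apply Fact~\ref{fact:RT} to the bilinear map $Z$, using Lemma~\ref{lem:integer} at $k$ and $k+1$. We get
$$K_q\le A_k^{\,q(1-\theta)/k}A_{k+1}^{\,q\theta/(k+1)}=A_k^{\,k+1-q}A_{k+1}^{\,q-k}.$$
The function $q\mapsto\log A_q$ is convex, so $A_q\ge A_k(A_k/A_{k-1})^{q-k}$. Therefore
$$\frac{A_k^{\,k+1-q}A_{k+1}^{\,q-k}}{A_q}\le\Big(\frac{A_{k-1}A_{k+1}}{A_k^2}\Big)^{q-k}\le1+\frac1k.$$
The last step uses that the sequence $A_k/k!$ is log-concave~\cite{AKK}.

\medskip\noindent III. Let $n=d$, let $v_1,\dots,v_d$ be a uniformly random orthonormal basis, and put $Y_i=v_iv_i^*$. Then $\tr T^q=d$. The $X_i$ are projections onto independent uniform directions. By the theorem of Marchenko and Pastur~\cite{MP}, the spectral distribution of $\sum_iX_i$ converges, as $d\to\infty$, to the density $\frac1{2\pi}\sqrt{(4-t)/t}$ on $[0,4]$. By Fatou's lemma,
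$$K_{5/2}\ge\frac1{2\pi}\int_0^4t^2\sqrt{4-t}\,dt=\frac{1024}{105\pi}>3.10.$$
On the other hand, $A_{5/2}=e^{-1}\sum_{t\ge1}t^{5/2}/t!<3.09$.
\end{proof}

\section{Generalizations}\label{sec:gen}
Although the convex order inequality fails for traces, it holds for a large family of test functions. Summing part~I of Theorem~\ref{thm:dec} over integer exponents gives the following.

\begin{corollary}
Let $X_i$ and $Y_i$ be as in~(\ref{eq:dec}), let $T=\sum_iY_i$, and let $P$ be independent of $T$. If $\varphi$ is an entire function with nonnegative Taylor coefficients, then $\Exp\tr\varphi(\sum_iX_i)\le\Exp\tr\varphi(PT)$. In particular, for every $\theta\ge0$,
$$\Exp\tr\exp\Big(\theta\sum_iX_i\Big)\le\Exp\tr\exp\big(e^{\theta T}-I\big).$$
\end{corollary}

Lemma~\ref{lem:cone} is not specific to matrices. Kesselheim, Molinaro, and Singla~\cite{KMS} call a monotone norm $q$-supermodular if its $q$-th power has increasing increments on the nonnegative orthant. For every such norm and every real $q\ge1$, the lemma gives $\Exp\|\sum_iX_i\|^q\le A_q\,\Exp\|\sum_iY_i\|^q$ for nonnegative random vectors with finite support.

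Finally, the bound in Section~\ref{sec:main} improves when the load consists of many small demands. Dividing all weights $y_i$ by $\lambda>0$ divides $W(\hat\sigma)$ by $\lambda^{|\sigma|}$. Moreover, $\sum_\sigma\lambda^{|\sigma|}$ is the $q$-th moment of a Poisson variable $P_\lambda$ with mean $\lambda$. So (\ref{eq:expand}) and Lemma~\ref{lem:words} show that, for every integer $q$ and every $\lambda>0$,
$$\Exp\tr\Big(\sum_iR_iD_i\Big)^q\le\Exp[P_\lambda^q]\cdot\max_{1\le k\le q}\tr\Big(\frac1\lambda\sum_iy_iD_i^k\Big)^{q/k}.$$
We leave open whether $K_q=A_q$ for every real $q\ge3$.

\end{document}
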